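\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Moments of Lee--Yang variables and Zinn's doubling conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Khintchine inequality with the Gaussian constant holds for every real
$p\geq 2$ and all random variables with the Lee--Yang property, in particular for weighted
magnetizations of Ising ferromagnets. We also prove Zinn's doubling conjecture on moments of
Rademacher sums.
\end{abstract}

\section{Introduction}

This paper deals with two problems connected with the inequality
\begin{equation}
\label{khin}
\|X\|_p\leq \|G\|_p\|X\|_2,\qquad p\geq 2,
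\end{equation}
where $G$ is a standard Gaussian variable. A \emph{Rademacher sum} is a variable
$S=\sum_{i=1}^n a_i\eps_i$, where the $a_i$ are real numbers and the $\eps_i$ are independent
symmetric signs. A symmetric random variable $X$ is of \emph{type $\mathcal L$}, or has the
\emph{Lee--Yang property}, if $|\E e^{zX}|\leq Ce^{C|z|^2}$ for some $C$ and all complex $z$, and
all zeros of $\E e^{zX}$ are purely imaginary.

Rademacher sums are of type $\mathcal L$. By the theorem of Lee and Yang \cite{LY}, so are
combinations with nonnegative coefficients of ferromagnetically interacting signs.

For Rademacher sums and $p\geq 3$ inequality \eqref{khin} goes back to Whittle \cite{W} and Eaton
\cite{E}. It rests on the convexity of the second derivative of $|x|^p$, which fails for $2<p<3$.
That range was settled by Haagerup \cite{H}. Mordhorst \cite{M} later shortened the proof with
the method of Nazarov and Podkorytov \cite{NP}. Both proofs need the characteristic function to be
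a product of cosines.

Newman \cite{N1,N2} introduced the class $\mathcal L$ in 1975 and proved \eqref{khin} in this class
for even integers $p$. Havrilla, Nayar and Tkocz \cite{HNT} extended his result to a sharp
comparison of any two even moments. As far as we know, the case $2<p<3$ has remained open, even for
the Ising model. In Section 2 we prove \eqref{khin} for all variables of type $\mathcal L$ and all
$p\geq 2$. This also gives a short new proof of Haagerup's upper bound.

The doubling conjecture, attributed to Zinn (see \cite{ENT}), states that
\begin{equation}
\label{zinn}
\|S\|_p\leq \Big\|\frac{S+S'}{\sqrt 2}\Big\|_p,\qquad p\geq 2,
\end{equation}
for every Rademacher sum $S$ and its independent copy $S'$. By iteration and the central limit
theorem it implies \eqref{khin} for $S$. Here too the convexity argument covers $p\geq 3$, and the
problem is the range $2<p<3$. In Section 3 we prove the conjecture in a stronger form.

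Both proofs follow the same plan. Before its first zero the characteristic function lies below the
Gaussian one, which yields a gain proportional to the absolute value of the fourth cumulant. We show
that this gain pays for everything that happens after the first zero. Sums with two dominant
coefficients of similar size need a separate argument in the proof of \eqref{zinn}.

\medskip

{\bf Notation.} We put $\|X\|_p=(\E|X|^p)^{1/p}$ and $x_+=\max\{x,0\}$. The letter $\gamma$ stands
for the Euler constant, $H(x)=x^2\log|x|$ with $H(0)=0$, and
\[
h=\E H(G)=1-\frac{\gamma+\log 2}{2}=0.364818\ldots.
\]
For the symmetric variable $X$ under consideration, $\varphi(t)=\E\cos(tX)$ is its characteristic
function and $g(t)=\exp(-t^2\E X^2/2)$. The numerical estimates below require only values of
elementary functions and of $\gamma$, $\zeta(3)$, $\zeta(5)$, $\zeta(7)$.

\section{Moments of variables of type $\mathcal L$}

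As in \cite{H}, we start from the formula
\begin{equation}
\label{fourier}
\E|X|^p=C_p\int_0^\infty\Big(\varphi(t)-1+\frac{t^2}{2}\E X^2\Big)\frac{dt}{t^{p+1}},
\qquad 2<p<4,
\end{equation}
where $C_p>0$ depends only on $p$. It follows by a change of variables and Fubini's theorem.

Let $X$ be of type $\mathcal L$. The Hadamard factorization theorem gives (see \cite{N1})
\[
\varphi(t)=e^{-ct^2}\prod_{k\geq 1}(1-w_kt^2),\qquad c\geq 0,\quad w_1\geq w_2\geq\ldots\geq 0,
\quad \sum_k w_k<\infty .
\]
Put $z_k=w_k^{-1/2}\in(0,\infty]$, $A=c+\sum_k w_k$ and $B=\sum_k w_k^2$. Expanding $\varphi$ at
zero we find
\begin{equation}
\label{moments}
\E X^2=2A,\qquad \E X^4=12(A^2-B).
\end{equation}
If $B=0$, then $X$ is Gaussian. Otherwise we define
\[
\kappa=\frac{B}{2A},\qquad N=\frac{A^2}{B}.
\]
Thus $A=2\kappa N$ and $w_1\geq 2\kappa$.

\begin{prop}
\label{pointwise}
Let $X$ be of type $\mathcal L$ with $B>0$. Then
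\begin{align}
\label{pw1}
\varphi(t)&\leq (1-2\kappa t^2)^N\leq \exp\Big(-\frac{At^2}{1-\kappa t^2}\Big)
&&\mbox{for } 0\leq t<z_1,\\
\label{pw2}
|\varphi(t)|&\leq \exp(-At^2+Bt^4/2) &&\mbox{for } t\geq 0,\\
\label{pw3}
|\varphi(t)|&\leq e\big(t^2\sqrt{B/2}-1\big)^2\exp(-At^2+Bt^4/2) &&\mbox{for } t>z_2.
\end{align}
\end{prop}

\begin{proof}
The probability measure with mass $c/A$ at $0$ and masses $w_k/A$ at the points $w_k$ has mean
$2\kappa$. Jensen's inequality for the convex function $w\mapsto -\log(1-wt^2)/w$ gives the first
bound in \eqref{pw1}. The second holds because $-\log(1-y)\geq y/(1-y/2)$ on $[0,1)$.

Taking $x=(1-y)^2$ in $x\leq e^{x-1}$ we get $|1-y|\leq \exp(-y+y^2/2)$ for all real $y$. We apply
this to $y_k=w_kt^2$ and obtain \eqref{pw2}. If $t>z_2$, then $y_1,y_2>1$, and for $k=1,2$ we use
instead the bound
\[
|1-y_k|\leq \sqrt e\,(y_k-1)\exp(-y_k+y_k^2/2).
\]
Since $(y_1+y_2)/2\leq t^2\sqrt{B/2}$, the AM--GM inequality yields \eqref{pw3}.
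\end{proof}

These estimates say nothing for $t\geq \kappa^{-1/2}$. There we use only the positive
definiteness of $\varphi$ and the existence of one zero.

\begin{prop}
\label{tail}
Let $X$ be a symmetric random variable with $\varphi(z)=0$ for some $z\in(0,1]$. Then for
$2\leq p\leq 4$,
\[
\int_1^\infty \varphi(t)\frac{dt}{t^{p+1}}\leq \frac{7}{20}.
\]
\end{prop}

\begin{proof}
Let $K(y)=p\int_1^\infty \cos(yt)t^{-p-1}dt$ for $y\geq 0$. Moving the integral of
$e^{iyt}t^{-p-1}$ to the half-line $t=1+iu$, $u\geq 0$, shows that $|K(y)|\leq p/y$. Moreover
$K(y)=py^p\int_y^\infty u^{-p-1}\cos u\,du$, so
\[
K'(y)=\frac py\big(K(y)-\cos y\big),\qquad y>0.
\]
Put $\theta=p/5\in[2/5,4/5]$. Let $f(y)=\cos y$ for $0\leq y\leq\arccos\theta$ and $f(y)=\theta$
for larger $y$. The function $f$ is nonincreasing, and $f(y)\geq\cos y$ on $[0,5]$ because
$\cos 5<2/5$.

We claim that $K\leq f$. This is clear at $0$ and on $[5,\infty)$. If $K(y_0)>f(y_0)$ for some
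$y_0\in(0,5)$, then the differential equation forces $K$ to increase on $[y_0,5]$. This gives
$K(5)>\theta$, which is impossible. Since $z\leq 1$, we conclude that
\[
K(y)\leq f(y)\leq \frac{1+\theta}{2}+\frac{1-\theta}{2}\cos(zy),\qquad y\geq 0.
\]
Substituting $y=|X|$ and taking expectations we get
\[
\int_1^\infty \varphi(t)\frac{dt}{t^{p+1}}=\frac1p\E K(|X|)\leq\frac{1+\theta}{2p}
=\frac1{2p}+\frac1{10}\leq\frac{7}{20}. \qedhere
\]
\end{proof}

\begin{thm}
\label{typeL}
For every random variable $X$ of type $\mathcal L$ and every $p\geq 2$,
\[
\|X\|_p\leq \|G\|_p\|X\|_2 .
\]
\end{thm}

\begin{proof}
We may assume that $B>0$. Suppose first that $2<p<4$.

If $N\leq 3.24$, then \eqref{moments} gives $\E X^4/(\E X^2)^2=3(1-1/N)<2.0741<e^{2h}$. By the
inequalities of H\"older and Jensen,
\[
\frac{\E|X|^p}{\|X\|_2^p}\leq\Big(\frac{\E X^4}{(\E X^2)^2}\Big)^{(p-2)/2}\leq e^{(p-2)h}
\leq \E\, G^2e^{(p-2)\log|G|}=\E|G|^p.
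\]

Now let $N>3.24$. We rescale $X$ so that $\kappa=1$. Then $A=2N$, $B=4N$ and $z_1\leq 1/\sqrt2$.
By \eqref{fourier} we have to show that $\int_0^\infty(g-\varphi)t^{-p-1}dt\geq 0$. In view of
\eqref{pw1} and Proposition \ref{tail}, this integral is at least $I_1-I_2-7/20$, where
\[
I_1=\int_0^\infty\big(e^{-2Nt^2}-(1-2t^2)_+^N\big)\frac{dt}{t^{p+1}},\qquad
I_2=\int_{z_1}^1\varphi(t)\frac{dt}{t^{p+1}}.
\]

To estimate $I_1$ we compare level sets, in the spirit of \cite{NP}. Let $\xi$ be a standard
exponential variable and define $0<\tau'\leq\tau$ by
\[
\tau^2=\frac{\xi}{2N},\qquad \tau'^2=\frac{1-e^{-\xi/N}}{2}.
\]
Then $e^{-2Nt^2}=\Prob(\tau>t)$ and $(1-2t^2)_+^N=\Prob(\tau'>t)$. The variable
\[
D=\tau'^{-2}-\tau^{-2}=1+\coth\frac{\xi}{2N}-\frac{2N}{\xi}
\]
takes values in $[1,2]$. The partial fraction expansion of $\coth$ shows that
$\coth u-1/u\geq u/3-u^3/45$ for $u>0$, hence
\[
\E D\geq 1+\frac{1}{3N}-\frac{1}{60N^3}\geq 1+\frac{0.33}{N}.
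\]
Also $\E(\tau^2D)/\E D\leq 2\E\tau^2=1/N$. Jensen's inequality with the weight $D/\E D$ now gives
\begin{equation}
\label{I1}
I_1=\E\int_{\tau'}^{\tau}\frac{dt}{t^{p+1}}\geq\frac12\E(\tau^{2-p}D)
\geq\frac12N^{p/2-1}\Big(1+\frac{0.33}{N}\Big).
\end{equation}

In $I_2$ we substitute $w=t^{-2}$. As $\varphi\leq0$ between $z_1$ and $z_2$, it suffices to
integrate over $1<w<w_2$, and $w_2\leq\sqrt{2N}\leq N$. For $w\leq 2$ we use \eqref{pw2}. For
$2<w<w_2$ we put $a=w-1$ and $\rho=\sqrt{2N}/w>1$. Since $\rho^2\geq 3(\rho-1)+3/4$, estimate
\eqref{pw3} yields
\[
|\varphi(t)|\leq e(\rho-1)^2e^{-a\rho^2}\leq e(\rho-1)^2e^{-3a(\rho-1)}e^{-3a/4}
\leq\frac{4}{9e}\,\frac{e^{-3a/4}}{a^2}.
\]
Recall that $\int_1^\infty a^{-2}e^{-za}da\leq e^{-z}/(z+1)$ for $z>0$. So the integral of the
right-hand side over $a>1$ is smaller than $0.045$, and
\begin{equation}
\label{I2}
I_2\leq\frac12N^{p/2-1}\big(Q(N)+0.045\big),\qquad
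Q(N)=\int_1^2\exp\Big(-2N\frac{w-1}{w^2}\Big)dw.
\end{equation}

By \eqref{I1} and \eqref{I2} it remains to check that
\[
Q(N)+0.045\leq 0.3+\frac{0.33}{N}\qquad\mbox{for } N\geq 3.24 .
\]
The function $Q$ decreases, and its integrand is convex in $w$. The trapezoid rule with step $1/8$
therefore gives the upper bounds $Q(3.24)<0.327$ and $Q(4.2)<0.249$. The first one settles
$3.24\leq N\leq 4.2$ and the second one settles $N\geq 4.2$. This proves the theorem for $2<p<4$,
and by continuity for $2\leq p\leq 4$.

Finally we pass from $p-2$ to $p$. For Rademacher sums such a step was used in \cite{BMNO}. Let
$\sigma^2=\E X^2$ and let $X^*$ have the zero bias distribution of $X$ (see \cite{GR}), that is,
the density $\sigma^{-2}\E X\mathbf 1_{\{X>x\}}$. By Fubini's theorem
$\E Xf(X)=\sigma^2\E f'(X^*)$. In particular the characteristic function of $X^*$ is
$-\varphi'(t)/(\sigma^2t)$.

The function $\varphi$ is a locally uniform limit of real-rooted polynomials, so the theorems of
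Rolle and Hurwitz show that $\varphi'$ has only real zeros. The growth condition passes to $\varphi'$
by the Cauchy estimates. Hence $X^*$ is of type $\mathcal L$. Moreover
$\E(X^*)^2=\E X^4/(3\sigma^2)\leq\sigma^2$ by \eqref{moments}. If $p>4$ and the theorem holds for
$p-2$, then
\[
\E|X|^p=(p-1)\sigma^2\E|X^*|^{p-2}\leq(p-1)\sigma^p\E|G|^{p-2}=\sigma^p\E|G|^p.
\]
Induction finishes the proof.
\end{proof}

{\bf Example.} Let $(\sigma_1,\ldots,\sigma_n)$ be a random element of $\{-1,1\}^n$ with
probabilities proportional to $\exp(\sum_{i<j}J_{ij}\sigma_i\sigma_j)$, where $J_{ij}\geq0$. The
Lee--Yang theorem (see \cite{LY,N1}) says that $\sum_i a_i\sigma_i$ is of type $\mathcal L$ whenever
all $a_i\geq0$. For such coefficients and all $p\geq2$ we obtain
\[
\Big\|\sum_{i=1}^na_i\sigma_i\Big\|_p\leq\|G\|_p\Big\|\sum_{i=1}^na_i\sigma_i\Big\|_2 .
\]
By the central limit theorem the constant is optimal already for $J_{ij}=0$.

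\section{Doubling of Rademacher sums}

In this section $\varphi$ and $g$ correspond to $S=\sum_i a_i\eps_i$. Let $\psi(y)=2y-y^2$. This
function increases on $(-\infty,1]$. Our goal is the inequality
\begin{equation}
\label{goal}
\int_0^\infty\big((1-\varphi)^2-(1-g)^2\big)\frac{dt}{t^{p+1}}
=\int_0^\infty\big(\psi(g)-\psi(\varphi)\big)\frac{dt}{t^{p+1}}\geq0,\qquad 2<p<4 .
\end{equation}
While proving it we assume that $1=a_1\geq a_2\geq\ldots\geq0$, with $a_i=0$ for $i>n$, and we put
\[
b=a_2,\qquad r^2=\sum_{i\geq3}a_i^2,\qquad s=1+b^2+r^2,\qquad m=\frac1s\sum_ia_i^4,
\]
\[
\Lambda=\int_{\pi/2}^\infty\psi(\varphi_+(t))\frac{dt}{t^3}.
\]
In the notation of Section 2 we have $A=s/2$, $\kappa=m/6$ and $z_1=\pi/2$.

\begin{prop}
\label{gain}
If $\Lambda\leq m/12$, then \eqref{goal} holds.
\end{prop}

\begin{proof}
Let $\xi$ be the maximum of two independent standard exponential variables. Then
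$\Prob(\xi>x)=\psi(e^{-x})$ and $\E\log\xi=\log2-\gamma$. Define $0<\tau'\leq\tau$ by
$\tau^2=2\xi/s$ and $\tau'^{-2}=\tau^{-2}+m/6$. We have $\psi(g(t))=\Prob(\tau>t)$, and \eqref{pw1}
shows that $\psi(\varphi(t))\leq\Prob(\tau'>t)$ for $t<\pi/2$. Hence the integral in \eqref{goal}
is at least
\[
\E\int_{\tau'}^\tau\frac{dt}{t^{p+1}}-\Big(\frac\pi2\Big)^{2-p}\Lambda
\geq\frac m{12}\E\tau^{2-p}-\Big(\frac\pi2\Big)^{2-p}\Lambda .
\]
Since $\exp(\E\log\tau^2)=4e^{-\gamma}/s<\pi^2/4$, Jensen's inequality gives
$\E\tau^{2-p}\geq(\pi/2)^{2-p}$.
\end{proof}

To bound $\Lambda$ we separate the cosines by convexity, as Haagerup \cite{H} did. The function
$\psi(e^x)$ is not convex, so we replace $\psi$ by
\[
\Psi(y)=
\begin{cases}
2y-y^2 & \mbox{for } 0\leq y\leq 1/2,\\
\frac34+\frac12\log(2y) & \mbox{for } 1/2\leq y\leq1 .
\end{cases}
\]
The function $\Psi$ increases, $\Psi(e^x)$ is convex on $(-\infty,0]$, and
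$\psi(y)\leq\Psi(y)\leq2y$.

\begin{prop}
\label{const}
We have
\[
\int_{\pi/2}^\infty\Psi(|\cos t|^3)\frac{dt}{t^3}<0.081 .
\]
\end{prop}

\begin{proof}
On $[1/2,1]$ the difference $d=\Psi-\psi$ has the convex derivative $(1-2y)^2/(2y)$, which vanishes
at $1/2$. So $d(y)\leq\frac12(y-\frac12)d'(y)\leq yd'(y)/4$, and therefore
$d(y)\leq d(1)y^4\leq y^4/10$. It follows that the integral is at most
$\int_{-\pi/2}^{\pi/2}F(u)W(u)du$, where
\[
F(u)=2\cos^3u-\cos^6u+\frac1{10}\cos^{12}u
\]
and $W$ is the even part of $\sum_{k\geq1}(k\pi+u)^{-3}$, that is,
\[
W(u)=\sum_{j\geq0}\binom{2j+2}{2}\frac{\zeta(2j+3)}{\pi^{2j+3}}u^{2j}.
\]
The sum of the terms with $j\geq3$, divided by $u^6$, is largest at $u=\pi/2$. Since
$W(\pi/2)=(7\zeta(3)-4)/\pi^3$, we get
\[
W(u)\leq0.03877+0.02034u^2+0.00501u^4+0.00153u^6,\qquad |u|\leq\pi/2 .
\]
The numbers $I_{l,k}=\int_{-\pi/2}^{\pi/2}u^k\cos^lu\,du$ are elementary for $l=0,1$, and
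\[
l^2I_{l,k}=l(l-1)I_{l-2,k}-k(k-1)I_{l,k-2},\qquad l\geq2.
\]
This recursion shows that $\int_{-\pi/2}^{\pi/2}u^kF(u)du$ is smaller than $1.756$, $0.520$,
$0.354$ and $0.333$ for $k=0,2,4$ and $6$ respectively. The resulting bound is less than $0.08095$.
\end{proof}

\begin{prop}
\label{loss}
If $b\leq1/2$ or $r\geq2b/3$, then $\Lambda\leq m/12$.
\end{prop}

\begin{proof}
Let $b_0=\max\{b,1/3\}$ and $t_0=\pi/(2b_0)$. On $[\pi/2,t_0]$ the first cosine is nonpositive and
the others are nonnegative, so $\varphi\leq0$ there. Hence $\Lambda\leq2b_0^2/\pi^2$. As
$m\geq1/s$, the assertion holds whenever $sb_0^2\leq\pi^2/24$. This covers the case $b\leq1/2$,
$r<2b/3$, and the case $b\leq1/3$, $s\leq3$.

In the remaining cases at least three coefficients are nonzero. Let $\lambda$ be the smallest number
for which the weights $\theta_i=\min\{1/3,\lambda a_i^2\}$ add up to $1$, and let
$\tilde m=\sum_i\theta_ia_i^2$. The ratio $\theta_i/a_i^2$ is a nonincreasing function of $a_i$, so
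Chebyshev's sum inequality gives $\tilde m\leq m$. By the convexity of $\Psi(e^x)$,
\[
\psi(\varphi_+(t))\leq\sum_{i\colon a_i>0}\theta_i\Psi\big(|\cos(a_it)|^{1/\theta_i}\big).
\]
We integrate over $t>t_0$. For $t\geq\pi/(2a_i)$ we use $1/\theta_i\geq3$ and Proposition
\ref{const}. The range $t_0<t<\pi/(2a_i)$ is nonempty only if $a_i<b_0$, and there
\[
\Psi\big(\cos^{1/\theta_i}(a_it)\big)\leq2\exp\Big(-\frac{a_i^2t^2}{2\theta_i}\Big)
\leq2\exp\Big(-\frac{t^2}{2\lambda}\Big).
\]
Put $\nu=1/(\lambda b_0^2)$. In each case below we will have $\nu\geq4/3$. Differentiation shows
that $\int_z^\infty u^{-2}e^{-u}du\leq e^{-z}/(z(z+3/2))$ for $z\geq3/2$, and so
\[
2\int_{t_0}^\infty e^{-t^2/(2\lambda)}\frac{dt}{t^3}\leq b_0^2R(\nu),\qquad
R(\nu)=\frac4{\pi^2}\cdot\frac{e^{-\pi^2\nu/8}}{\pi^2\nu/8+3/2}.
\]
The function $R$ is decreasing and convex, and
\[
R(4/3)<0.0249,\qquad R(2)<0.0087,\qquad R(3)<0.002 .
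\]
With $\omega=\sum_{i\colon a_i<b_0}\theta_i$ we have shown that
$\Lambda\leq0.081\tilde m+\omega b_0^2R(\nu)$. It is therefore enough to prove that
\begin{equation}
\label{need}
\omega b_0^2R(\nu)\leq0.0023\,\tilde m+\frac{m-\tilde m}{12}.
\end{equation}

\emph{Case 1: $b\leq1/3$ and $s>3$.} Here $\lambda=1/s$, $\nu=9s$ and $\tilde m=m\geq1/s$. The
left-hand side of \eqref{need} is at most $e^{-11s}<0.0023/s$.

\emph{Case 2: $b>1/3$ and $r\geq b$.} Here $\lambda b^2\leq1/3$, so $\nu\geq3$ and
$\theta_1\geq\theta_2=1/\nu$. Thus $\tilde m\geq2b^2/\nu$ and $\omega\leq1-2/\nu$. The function
$(\nu-2)R(\nu)$ decreases on $[3,\infty)$, so it does not exceed $0.002$ there, and \eqref{need}
follows.

\emph{Case 3: $b>1/3$ and $2b/3\leq r<b$.} Let $x=r^2/b^2\in[4/9,1)$. Now $\lambda=1/(3r^2)$,
$\nu=3x$, $\theta_1=\theta_2=1/3$ and $\omega=1/3$. With $q=r^{-2}\sum_{i\geq3}a_i^4\leq r^2$ we
have $\tilde m=(1+b^2+q)/3\geq2b^2/3$. Since $2b^2+r^2\leq s\leq3$,
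\[
m-\tilde m=\Big(\frac1s-\frac13\Big)(1-b^2)+\Big(\frac13-\frac{r^2}s\Big)(b^2-q)
\geq\frac{2b^2(1-x)^2}{3(2+x)}.
\]
So \eqref{need} reduces to
\[
R(3x)\leq0.0046+\frac{(1-x)^2}{6(2+x)},\qquad \frac49\leq x\leq1 .
\]
The last fraction is convex in $x$, hence not smaller than its tangent $(8-11x)/150$ at $x=1/2$.
The inequality $R(3x)\leq0.0046+(8-11x)/150$ holds at $x=4/9$ and at $x=2/3$, and by the convexity of
$R$ also in between. For $2/3\leq x\leq1$ we put $y=1-x$. Then the fraction is at least $y^2/18$,
while
\[
R(3x)\leq0.002+0.0201y\leq0.0046+\frac{y^2}{18}. \qedhere
\]
\end{proof}

The bound $\Lambda\leq m/12$ fails for $S=\eps_1+\eps_2$. Sums close to this one will be compared
with $\eps_1+\eps_2+\sqrt VG$.

\begin{prop}
\label{model}
Let $0\leq V\leq4/9$ and $\mu=\min\{V,V/3+1/12\}$. Then
\[
M(V):=\int_0^\infty\Big(\psi\big(e^{-u^2}e^{-Vu^2/2}\big)
-\psi\big(\cos^2(u)\,e^{-Vu^2/2}\big)\Big)\frac{du}{u^3}\geq\frac{2\mu}{\pi^2}.
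\]
\end{prop}

\begin{proof}
For a certain constant $C$ we have, as $\delta\to0$,
\[
\int_\delta^\infty(1-\cos xu)\frac{du}{u^3}
=-\frac12H(x)+\Big(C-\frac12\log\delta\Big)x^2+O(\delta^2x^4).
\]
Let $Y$ be a symmetric variable with a finite fourth moment and characteristic function $\chi$, and
let $Y'$ be its independent copy. Writing $(1-\chi)^2=2(1-\chi)-(1-\chi^2)$ we get
\[
\int_0^\infty(1-\chi)^2\frac{du}{u^3}=\frac12\E H(Y+Y')-\E H(Y).
\]
For Gaussian $Y$ the right-hand side equals $\frac12\E Y^2\log2$. We also apply the formula to
$Y=\eps_1+\eps_2+\sqrt VG$. With $k(c,v)=\E H(c+\sqrt vG)$ this gives
\begin{align}
\notag
M(V)={}&\frac3{16}k(0,2V)+\frac14k(2,2V)+\frac1{16}k(4,2V)\\
\label{M}
&-\frac12k(0,V)-\frac12k(2,V)-\frac{2+V}2\log2 .
\end{align}
Here $k(0,v)=\frac v2\log v+hv$, and for $c>0$,
\[
k(c,v)=(c^2+v)\log c+c^2\E\,\Xi(\sqrt vG/c),\qquad \Xi(x)=\frac{H(1+x)+H(1-x)}2 .
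\]

We claim that
\begin{equation}
\label{Xi}
\frac32x^2-\frac17x^4\leq\Xi(x)\leq\frac32x^2-\frac1{12}x^4+\frac1{60}x^6,\qquad x\in\R .
\end{equation}
We have $\Xi(0)=\Xi'(0)=0$ and $\Xi''(x)=3+\log|1-x^2|\leq3-x^2+x^4/2$, which gives the upper
bound. For the lower one let $\Theta(x)=\Xi(x)-\frac32x^2+\frac17x^4$. There are points
$0<x_1<1<x_2<1.2$ such that $\Theta''(x)=\log|1-x^2|+\frac{12}7x^2$ is positive on $(0,x_1)$,
negative on $(x_1,x_2)$ and positive on $(x_2,\infty)$. Hence $\Theta\geq0$ on $[0,x_1]$. On
$[x_2,\infty)$ the function $\Theta$ lies above its tangent at $1.2$. This tangent is positive there,
since $\Theta(1.2)>0.012$ and $0<\Theta'(1.2)<0.001$. By concavity $\Theta\geq0$ also on
$[x_1,x_2]$.

From \eqref{Xi} we obtain
\[
-\frac{3v^2}{7c^2}\leq k(c,v)-(c^2+v)\log c-\frac32v\leq-\frac{v^2}{4c^2}+\frac{v^3}{4c^4}.
\]
Inserting these bounds into \eqref{M} we arrive at
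\[
M(V)\geq\frac V{16}(1+\gamma-\log V)-\frac{37}{448}V^2-\frac1{128}V^3
\geq\frac V{16}(1+\gamma-\log V)-0.09V^2 .
\]
The last function is concave and vanishes at $0$. It exceeds $0.027$ at $V=1/8$ and $0.048$ at
$V=4/9$. At these two points $2\mu/\pi^2$ is smaller than $0.026$ and $0.047$ respectively. Since
$\mu$ is affine on $[0,1/8]$ and on $[1/8,4/9]$, the assertion follows.
\end{proof}

\begin{prop}
\label{two}
If $b>1/2$ and $r<2b/3$, then \eqref{goal} holds.
\end{prop}

\begin{proof}
Let $\alpha=(1+b)/2$, $\beta=(1-b)/2$ and $V=(2\beta^2+r^2)/\alpha^2$, so that
$s=(2+V)\alpha^2$. With $d=\beta/\alpha\in[0,1/3]$ we have
$V\leq2d^2+\frac49(1-d)^2\leq\frac49$. Take $\mu$ from Proposition \ref{model}. Then
$V/2\leq\mu<1/4$, and hence
\[
\alpha^2\mu\geq\beta^2+r^2/2\geq\max\{\beta^2,a_4^2\}.
\]
Moreover $\alpha^2V\geq a_3^2$ and, as $\alpha+\beta=1$,
\[
\alpha^2\Big(\frac V3+\frac1{12}\Big)=\frac{r^2}3+\frac{2\beta^2}3+\frac{\alpha^2}{12}
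\geq\frac13a_3^2+\frac23\cdot\frac19 .
\]
Thus also $\alpha^2\mu\geq\min\{a_3^2,1/9\}$.

Put $U=\pi/(2\sqrt\mu)\in(\pi,\infty]$. Let $f(u)=\cos^2(u)e^{-Vu^2/2}$ for $0\leq u<U$ and
$f(u)=1$ for $u\geq U$. We claim that $\varphi(t)\leq f(\alpha t)$ for all $t\geq0$. Let
$\alpha t<U$. By the bounds above, $\beta t$ and $a_it$ for $i\geq4$ are smaller than $\pi/2$.
If also $a_3t\leq\pi/2$, the claim follows from
\[
\cos t\cos bt=\cos^2\alpha t\cos^2\beta t-\sin^2\alpha t\sin^2\beta t\leq\cos^2\alpha t\cos^2\beta t
\]
and from $0\leq\cos x\leq e^{-x^2/2}$ on $[0,\pi/2]$. Otherwise $\pi/2<a_3t\leq bt\leq t<3\pi/2$.
Then exactly three of the cosines are negative and $\varphi(t)<0$.

It is now enough to show that
\[
I(T):=\int_0^T\Big(\psi\big(e^{-u^2}e^{-Vu^2/2}\big)-\psi(f(u))\Big)\frac{du}{u^3}\geq0
\qquad\mbox{for all } T>0,
\]
because the integral in \eqref{goal} is at least $\alpha^p(p-2)\int_0^\infty I(T)T^{1-p}dT$.
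Proposition \ref{model} gives $I(\infty)\geq M(V)-\int_U^\infty u^{-3}du\geq0$.

Let $T\geq\pi$ and consider the decreasing function $\ell(u)=u^{-3}e^{-Vu^2/2}$. For $u\geq\pi$,
\[
\ell(u+\pi/2)\geq\ell(3u/2)\geq\frac8{27}e^{-u^2/2}\ell(u)\geq4e^{-u^2}\ell(u).
\]
The integral $\int_T^\infty\ell(u)\cos^2u\,du$ dominates both
$\int_T^\infty\ell(u+\pi/2)\cos^2u\,du$ and $\int_T^\infty\ell(u+\pi/2)\sin^2u\,du$. Hence it is at
least $2\int_T^\infty e^{-u^2}\ell(u)du$. Since $y\leq\psi(y)\leq2y$ on $[0,1]$, this means that
$I(T)\geq I(\infty)\geq0$.

On $[0,\pi]$ the derivative $I'(u)$ has the sign of $e^{-u^2}-\cos^2u$. This function is nonnegative
on $[0,\pi/2]$ and decreasing on $[\pi/2,\pi]$. Therefore $I(T)\geq\min\{I(0),I(\pi)\}=0$ for
$T\leq\pi$.
\end{proof}

\begin{thm}
\label{doubling}
Let $S$ be a Rademacher sum and $S'$ its independent copy. Then
\[
\|S\|_p\leq\Big\|\frac{S+S'}{\sqrt2}\Big\|_p\qquad\mbox{for all } p\geq2 .
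\]
Moreover, for $2<p<4$,
\begin{equation}
\label{strong}
\E|S+S'|^p\geq2\E|S|^p+(2^{p/2}-2)\|S\|_2^p\,\E|G|^p .
\end{equation}
\end{thm}

\begin{proof}
Propositions \ref{gain}, \ref{loss} and \ref{two} show that \eqref{goal} holds for every Rademacher
sum. By \eqref{fourier},
\[
\E|S+S'|^p-2\E|S|^p=C_p\int_0^\infty(1-\varphi)^2\frac{dt}{t^{p+1}}.
\]
For the variable $\|S\|_2G$ in place of $S$ the left-hand side equals
$(2^{p/2}-2)\|S\|_2^p\E|G|^p$. Thus \eqref{goal} is exactly \eqref{strong}. Together with Theorem
\ref{typeL} it gives $\E|S+S'|^p\geq2^{p/2}\E|S|^p$ for $2<p<4$. For $p=2$ we have equality.

For $p\geq4$ we recall the classical argument (cf.\ \cite{E}). Fix $z\in\R$. The function
$F(y)=\E|z+y\eps_1|^p$ is even and $F''$ is convex, so $F'(y)\leq yF''(y)$ for $y\geq0$. This means
that $F(\sqrt x)$ is convex. Consequently, for $a\geq0$,
\[
\E|z+a\eps_1|^p\leq\frac{F(0)+F(\sqrt2a)}2=\E\Big|z+a\frac{\eps_1+\eps_2}{\sqrt2}\Big|^p .
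\]
We apply this to the summands of $S$ one at a time.
\end{proof}

Theorem \ref{doubling} may be read as a statement about a random half of the summands. In this form
it does not require their independence.

\begin{cor}
\label{half}
Suppose that the law of a random vector $(X_1,\ldots,X_n)$ is invariant under changes of signs of the
coordinates. Let $\delta_1,\ldots,\delta_n$ be independent, uniform on $\{0,1\}$ and independent of
this vector. Then for $p\geq2$,
\[
\Big\|\sum_{i=1}^nX_i\Big\|_p\leq\sqrt2\,\Big\|\sum_{i=1}^n\delta_iX_i\Big\|_p .
\]
\end{cor}

\begin{proof}
We may replace $X_i$ by $\eps_iX_i$ and condition on the vector $(X_i)$. It remains to note that the
sum of two independent signs has the same law as $2\delta_1\eps_1$.
\end{proof}

{\bf Remark.} The constant $\sqrt2$ is optimal for every $p$, by the central limit theorem. If
instead $\Prob(\delta_i=1)=\theta\in(1/2,1)$, then the corresponding inequality with the constant
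$\theta^{-1/2}$ fails for $p>2$ close to $2$. Indeed, for $n=2$ and $X_i=\eps_i$ the $p$-th power of
the ratio of its right and left sides is $\theta^{1-p/2}(\theta+(1-\theta)2^{2-p})$. At $p=2$ this
function equals $1$ and has the negative derivative $-\frac12\log\theta-(1-\theta)\log2$.

\medskip

{\bf Remark.} Let $\E S^2=1$ and $\Delta_p(S)=\E|G|^p-\E|S|^p$. Theorem \ref{typeL} and
\eqref{strong} say that
\[
0\leq\Delta_p\Big(\frac{S+S'}{\sqrt2}\Big)\leq2^{1-p/2}\Delta_p(S),\qquad 2<p<4 .
\]
So each doubling reduces the deficit in Haagerup's inequality by a factor that does not depend on the
coefficients.

\end{document}
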